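\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Oh}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\collapse}{\mathsf{coNP}\subseteq\mathsf{NP}/\mathsf{poly}}
\newcommand{\Pack}[1]{$#1$-\textsc{Packing}}
\newcommand{\LM}{\textsc{Linked Matching}}

\title{An Optimal $k^{5/2}$ Kernel for Packing Short Paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a fixed tree $T$, the \Pack{T} problem asks whether a graph contains $k$ vertex-disjoint copies of $T$. For the path $P_4$ on four vertices, Dell and Marx (SODA 2012) gave a kernel with $\Oh(k^{5/2})$ edges and a lower bound with exponent $2$, and left the gap open. We show that the correct exponent is $5/2$. More generally, if $T$ is any tree other than a star, then \Pack{T} has no compression to $\Oh(k^{5/2-\eps})$ bits unless $\collapse$. In particular, under this assumption none of these problems has a kernel with a linear number of vertices. We also give kernels with $\Oh(k^{5/2})$ edges for $P_5$ and $P_6$, so the exponent is exactly $5/2$ for the paths on four, five and six vertices. The kernels use a local reduction that resembles the reducible pairs of Kumar and Lokshtanov, and the lower bound is built from graphs on which this reduction narrowly fails.
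\end{abstract}

\section{Introduction}

The \textsc{Maximum Matching} problem asks for $k$ vertex-disjoint edges in a graph. An edge is the smallest nontrivial tree, and replacing it by another fixed tree $T$ gives the following family of problems.

\smallskip
\noindent
\fbox{\parbox{0.97\textwidth}{
\Pack{T}\\
\textbf{Input:} A graph $G$ and a positive integer $k$.\\
\textbf{Task:} Decide whether $G$ has $k$ pairwise vertex-disjoint subgraphs isomorphic to $T$.
}}
\smallskip

The problem is NP-complete as soon as $T$ has three vertices~\cite{KH83}. We study how far its instances can be shrunk in polynomial time, as a function of $k$. For stars the answer is known: $\Oh(k^2)$ edges suffice~\cite{PS06}. The smallest tree that is not a star is $P_4$, where $P_d$ denotes the path on $d$ vertices. Dell and Marx~\cite{DM12} gave a kernel for \Pack{P_4} with $\Oh(k^{5/2})$ edges. (They count edges, and call the problem $P_3$-\textsc{Matching}.) They also ruled out kernels of size $\Oh(k^{2-\eps})$ unless $\collapse$, which left the exponent undetermined between $2$ and $5/2$.

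Our main result closes this gap at its upper end. Unless $\collapse$, there is no tree $T$ other than a star for which \Pack{T} can be compressed to $\Oh(k^{5/2-\eps})$ bits (Theorem~\ref{thm:lower}). We complement this with a kernel that has $\Oh(k^{5/2})$ edges for each of $P_4$, $P_5$ and $P_6$ (Theorem~\ref{thm:kernel}). For $P_4$ this is the bound of Dell and Marx, and we include that case only because the same proof covers it. The optimal exponent for all three paths is therefore $5/2$. For other trees we do not claim that $5/2$ is the right value.

\medskip
\noindent
{\bf Related Work.} If the pattern has $d$ vertices, then the kernels for $d$-\textsc{Set Packing} give $\Oh(k^d)$ edges~\cite{Fellows08} and $\Oh(k^{d-1})$ vertices~\cite{AbuKhzam10}. Prieto and Sloper~\cite{PS06} improved on this for stars, and for $P_3$ there is a kernel with $5k$ vertices~\cite{LYC22}. The closest work to ours is that of Dell and Marx~\cite{DM12}. Besides the results above, they proved the quadratic lower bound for every connected pattern with at least three vertices, and stronger bounds for large cliques. Their lower bounds, like ours, use the framework of Fortnow and Santhanam~\cite{FS11} and Dell and van Melkebeek~\cite{DvM14}. Koana and Kumabe~\cite{KK26} recently returned to the question of which patterns beat the generic bounds, and showed that deleting a vertex from the pattern can make kernelization harder. To our knowledge, no lower bound with exponent above $2$ was known for $P_4$, $P_5$ or $P_6$, and no kernel with $\Oh(k^{3-\eps})$ edges was known for $P_5$ or $P_6$.

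The corresponding deletion problems behave differently. Kumar and Lokshtanov~\cite{KL16} gave a kernel with $2\ell k$ vertices for hitting all connected subgraphs on $\ell+1$ vertices. \v{C}erven\'y, Choudhary and Such\'y~\cite{CCS24} gave kernels with $\Oh(k^2)$ edges for hitting all copies of $P_4$ or of $P_5$. Our lower bound separates packing from hitting for these two paths.

\medskip
\noindent
{\bf Our Methods.} Our kernel uses a structure similar to the \emph{reducible pairs} of Kumar and Lokshtanov~\cite{KL16}. Such a pair consists of a separator and a family of small components behind it, shared out so that each separator vertex has an ample private supply. An expansion lemma shows that a pair exists when there are many components. In a packing problem a private supply is not safe, because other paths of the solution may consume it. This raises three questions. (a) How large must the supply be to remain useful? (b) What can be removed once it is that large? (c) Is a supply of that size really necessary?

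For (a), suppose that each separator vertex owns $q$ components. A solution touches $\Oh(k)$ components, so it exhausts the supply of only $\Oh(k/q)$ separator vertices. If $q$ is a large enough multiple of $\sqrt{k}$, then every separator vertex owns a component whose users, if any, all have supply left. These users can be rerouted. The unweighted Expansion Lemma is enough here, provided that we classify the attachments to a component by the length of the path that they can use inside it.

For (b), we look for the pair among the components adjacent to a single vertex $x$ of high degree, and we delete one edge at $x$. Applying an expansion lemma at one vertex is an idea of Thomass\'e~\cite{Thomasse10}. Bounding the maximum degree by $\Oh(k^{3/2})$ is also the route of Dell and Marx for $P_4$. Our rerouting cuts two paths and reconnects their halves crosswise, and it works for paths with up to six vertices.

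For (c), we build a graph in which a solution exhausts about $\sqrt{k}$ supplies of size about $\sqrt{k}$, and thereby blocks all but one of the routes to a chosen vertex. The packing can then be completed if and only if one particular edge is present, out of $k^{5/2-o(1)}$ possible edges. The graph thus acts as a memory that the packing can read. To force the blocking we use the induced matchings of Ruzsa and Szemer\'edi~\cite{RS78}, which come from Behrend's progression-free sets~\cite{Behrend46}. Such sets were brought into kernel lower bounds in~\cite{DvM14}. To exclude unintended packings we use the linear programming relaxation of the hitting problem, which is also the tool that identifies reducible pairs in~\cite{KL16}. We exhibit a fractional hitting set of value exactly $k$, and it determines the shape of every tree in a packing of size $k$.

\medskip
\noindent
{\bf Overview of the paper.} Section~\ref{sec:prelim} fixes notation and states the results that we cite. Section~\ref{sec:pairs} introduces reducible pairs at a vertex, and Section~\ref{sec:kernel} derives the kernel from them. Section~\ref{sec:lm} defines an auxiliary matching problem and builds the memory. Section~\ref{sec:lower} proves the lower bound. The last two sections do not depend on the two before them.

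\section{Preliminaries}\label{sec:prelim}

Graphs are finite and simple. We write $[n]=\{0,\dots,n-1\}$, and $N(C)$ for the set of vertices outside $C$ that have a neighbor in $C$. The \emph{order} of a path is its number of vertices. A \emph{star} is a tree with a vertex, its \emph{center}, that is adjacent to all other vertices. A single vertex counts as a star. A \emph{copy} of $T$ is a subgraph isomorphic to $T$, not necessarily induced, and a \emph{$k$-packing} is a family of $k$ vertex-disjoint copies. A \emph{leg} of a vertex $x$ is a path in $G-x$ whose first vertex is adjacent to $x$. Boolean circuits have fan-in at most two.

\smallskip
\noindent
{\bf Kernels and Compressions.} A \emph{compression} of size $f(k)$ is a polynomial-time algorithm that maps an instance $(G,k)$ to a string of at most $f(k)$ bits. The string must belong to some fixed language, which may be arbitrary, exactly when $(G,k)$ is a yes-instance. A \emph{kernel} is a compression whose output is an instance of the same problem. See~\cite{Cygan15} for background. We use the following three results.

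\begin{lemma}[Expansion Lemma, see~\cite{Cygan15}]\label{lem:expansion}
Let $q\ge1$ be an integer. Consider a bipartite graph with sides $A$ and $B\neq\emptyset$, where $|B|\ge q|A|$ and no vertex of $B$ is isolated. In polynomial time one can find nonempty sets $X\subseteq A$ and $Y\subseteq B$ with $N(Y)\subseteq X$, together with $q$ neighbors in $Y$ for each vertex of $X$, such that no neighbor is chosen twice.
\end{lemma}

\begin{lemma}[Behrend~\cite{Behrend46}]\label{lem:behrend}
Given $n$, one can construct in time polynomial in $n$ a set of $n$ positive integers, each at most $n\cdot2^{\Oh(\sqrt{\log n})}$, in which $a+b=2c$ implies $a=b=c$.
\end{lemma}

\begin{lemma}[Complementary Witness Lemma~\cite{DvM14}, see also~\cite{FS11}]\label{lem:cwl}
Let $L$ and $L'$ be languages and let $t(s)\ge2$ be a polynomially bounded integer function. Suppose that a polynomial-time algorithm maps any sequence of at most $t(s)$ strings of length at most $s$ to a string of length $\Oh(t(s)\log t(s))$, which is in $L'$ if and only if some string of the sequence is in $L$. Then $L\in\mathsf{coNP}/\mathsf{poly}$.
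\end{lemma}

\section{Reducible Pairs at a Vertex}\label{sec:pairs}

In this section and the next, $d\in\{4,5,6\}$ and $(G,k)$ is an instance of \Pack{P_d}. We set
\[
q=\lceil4\sqrt{k}\,\rceil+10,\qquad\text{so that}\qquad q>6+\frac{12k}{q-4}.
\]
Fix a vertex $x$ and a set $S\subseteq V(G)\setminus\{x\}$.

\begin{definition}[\textbf{Petals and ports}]
A \emph{petal} is a component $C$ of $G-x-S$ that is a star with a center adjacent to $x$. We fix such a center $u_C$. A petal is \emph{trivial} if it has one vertex. A \emph{port} is a pair $(y,\delta)$ with $y\in S$ and $\delta\in\{1,2,3\}$. The port is \emph{adjacent} to $C$ if $C$ contains a leg of $y$ of order $\delta$.
\end{definition}

\begin{definition}[\textbf{Reducible pair}]\label{def:pair}
Let $\cP$ be a family of at least $6k+5$ petals such that either all of them are trivial, or $d=6$ and none of them is trivial. A \emph{reducible pair at $x$} consists of a set $X$ of ports and a subfamily $Y\subseteq\cP$ with the following properties.
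\begin{enumerate}
\item Every port adjacent to a petal of $Y$ belongs to $X$.
\item Every port in $X$ \emph{owns} $q$ petals of $Y$ that are adjacent to it, and no petal has two owners.
\item Some petal $C^*\in Y$ has no owner.
\end{enumerate}
The \emph{spare edge} of the pair is $e=xu_{C^*}$. The set $X$ may be empty.
\end{definition}

We show that the spare edge can be deleted. For the rest of the section, fix a reducible pair and a $k$-packing $\cQ$ in which some path $Q_0$ uses $e$.

A petal of $\cP$ is \emph{free} if no path of $\cQ$ meets it. The packing has at most $6k$ vertices, so at least five petals are free. A vertex $y\in S$ is \emph{crowded} if some port $(y,\delta)\in X$ owns fewer than five free petals. Both notions always refer to the original packing $\cQ$. Each of the reroutings below uses at most five free petals. Hence, whenever we ask for a free petal, or for a free petal owned by a port in $X$ of an uncrowded vertex, we may take one that we have not used before.

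\begin{lemma}\label{lem:quiet}
Every port in $X$ owns a petal $C$ such that $C$ is disjoint from $Q_0$ and no edge of $\cQ$ joins $C$ to a crowded vertex.
\end{lemma}
\begin{proof}
Each crowded vertex has a port that owns at least $q-4$ petals that are not free. At most $6k$ petals are not free, so at most $6k/(q-4)$ vertices are crowded. Each of them is incident with at most two edges of $\cQ$. Moreover, $Q_0$ meets at most six petals. Thus at most $6+12k/(q-4)<q$ petals are excluded.
\end{proof}

We call such a petal \emph{quiet}. Suppose that an edge of $\cQ$ leaves a quiet petal. Its other end is not $x$, because $x$ lies on $Q_0$. That end is therefore an uncrowded vertex of $S$.

\begin{lemma}\label{lem:trivial}
If the petals of $\cP$ are trivial, then $G-e$ has a $k$-packing.
\end{lemma}
\begin{proof}
We identify each petal with its vertex, and write $w^*$ for $C^*$. If $w^*$ is an end of $Q_0$, replace it by a free petal. Otherwise $Q_0$ contains a subpath $xw^*y$, and $(y,1)\in X$. Let $w$ be a quiet petal owned by $(y,1)$. It is adjacent to both $x$ and $y$. If $w$ is free, replace $w^*$ by $w$. So suppose that $w$ lies on a path $Q\in\cQ$, where $Q\ne Q_0$.

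If $w$ is an end of $Q$, let $y_1$ be its neighbor on $Q$. Replace $w$ in $Q$ by a free petal owned by $(y_1,1)$, and then replace $w^*$ in $Q_0$ by $w$.

In the remaining case $Q$ contains a subpath $y_1wy_2$, where $y_1$ and $y_2$ are uncrowded. Deleting $w^*$ from $Q_0$ and $w$ from $Q$ leaves four paths $R_x,R_y,R_{y_1},R_{y_2}$, each starting at the vertex in its subscript. Extend each of them that has order one by a second vertex. For $x$ use a free petal, for $y$ use $w^*$, and for $y_i$ use a free petal owned by $(y_i,1)$. All four paths now have order at least two. We claim that, after possibly exchanging the names $y_1$ and $y_2$,
\[
|R_x|+|R_{y_1}|\ge d-1\qquad\text{and}\qquad|R_y|+|R_{y_2}|\ge d-1 .
\]
This is immediate if $d\le5$. If $d=6$, then one of $R_x,R_y$ and one of $R_{y_1},R_{y_2}$ has order at least three, and we choose the names so that these two appear in different sums.

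Join $x$ to $y_1$ through a further free petal owned by $(y_1,1)$, and join $y$ to $y_2$ through $w$. This gives two disjoint paths of order at least $d$. They avoid $e$ and all paths of $\cQ\setminus\{Q_0,Q\}$, so subpaths of them can replace $Q_0$ and $Q$.
\end{proof}

\begin{lemma}\label{lem:nontrivial}
If $d=6$ and the petals of $\cP$ are not trivial, then $G-e$ has a $k$-packing.
\end{lemma}
\begin{proof}
Every petal $C\in\cP$ now contains a leg of order two of each vertex of $N(C)$. For $y\in N(C)\cap S$, the \emph{bridge} $B(C,y)$ is a shortest path in $C$ from $u_C$ to a neighbor of $y$. It has one or two vertices and connects $x$ to $y$. We will use the following observation twice.
\begin{quote}
$(\ast)$ A leg of $x$ of order two, the vertex $x$, a bridge $B(C,y)$, the vertex $y$ and a further neighbor of $y$, if they are disjoint, form a path of order at least six.
\end{quote}

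Follow $Q_0$ from $x$ along $e$. If the path ends without leaving $C^*$, then the part after $x$ starts at the center of a star and has order at most two. In that case we replace it by a leg of $x$ of the same order in a free petal, and we are done. Otherwise, let $y$ be the first vertex reached outside $C^*$, and let $z\in C^*$ be its predecessor. Then $(y,1)\in X$. Let $C$ be a quiet petal owned by $(y,1)$, and let $B=B(C,y)$. Remove $Q_0$ from the packing, which releases $x$, $y$ and $z$.

A \emph{segment} is a maximal subpath inside $C$ of a path of $\cQ$. Since $C$ is a star, a segment has order at most three. It therefore has one or two neighbors on its path, and these are uncrowded vertices of $S$. At most two segments meet $B$. Suppose that one of them has only one neighbor $y'$ on its path, and has order $\delta$. It is then a leg of $y'$, so $(y',\delta)\in X$. Replace it by a leg of $y'$ of order $\delta$ in a free petal owned by $(y',\delta)$. Do this for every such segment that meets $B$.

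If $B$ is now unused, apply $(\ast)$ to a leg of $x$ in a free petal, the bridge $B$ and the neighbor $z$ of $y$. This gives a path that replaces $Q_0$.

Otherwise, walk from $y$ along $B$ to the first vertex that is still used. It lies in a segment $R$ with two neighbors $y_1,y_2$ on its path $Q$. Remove $Q$ from the packing as well. We construct two new paths.
\begin{itemize}
\item The first is given by $(\ast)$. It consists of a leg of $x$ in a free petal, the vertex $x$, the bridge in a free petal owned by $(y_1,1)$, the vertex $y_1$, and a neighbor of $y_1$ in another free petal owned by $(y_1,1)$.
\item The second starts with $z$ and $y$, follows $B$ until it reaches $R$, and then follows $R$ to $y_2$. It ends with a leg of $y_2$ of order two in a free petal owned by $(y_2,1)$. It has at least one vertex in $C$, so its order is at least six.
\end{itemize}
These paths are disjoint from each other and from the remaining paths of the packing, and they avoid $e$. In this last case at most one segment was replaced earlier, so we have used at most five free petals.
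\end{proof}

\section{Obtaining the Kernel}\label{sec:kernel}

Let $\Delta=18k+216k(q+1)$, so that $\Delta=\Oh(k^{3/2})$.

\begin{lemma}\label{lem:degree}
Given a vertex $x$ of degree at least $\Delta$, one can in polynomial time either conclude that $(G-x,k-1)$ is equivalent to $(G,k)$, or find an edge $e$ such that $(G-e,k)$ is equivalent to $(G,k)$.
\end{lemma}
\begin{proof}
Let $r=\lfloor d/2\rfloor$, and greedily compute a maximal family of disjoint legs of $x$ of order $r$. Suppose first that it has at least $6k$ members. Any $(k-1)$-packing of $G-x$ misses two of these legs, and together with $x$ they form a path of order $2r+1\ge d$. Conversely, deleting $x$ destroys at most one path of a packing. Hence $(G-x,k-1)$ is equivalent to $(G,k)$.

Otherwise, let $S$ be the set of vertices on these legs, so $|S|<18k$. Let $C$ be a component of $G-x-S$ that contains a neighbor $u$ of $x$. By maximality, no path of order $r$ in $C$ starts at $u$. If $r=2$, this means that $C=\{u\}$. If $r=3$, no neighbor of $u$ in $C$ has another neighbor in $C$, so $C$ is a star with center $u$. If this star has at least three vertices, then no leaf is adjacent to $x$, since a path of order three starts at every leaf. In all cases $C$ is a petal and contains at most two neighbors of $x$.

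There are thus at least $108k(q+1)$ petals, all trivial if $d\le5$. Let $\cP$ be the larger of the two families of trivial and of nontrivial petals. Then $|\cP|\ge54k(q+1)\ge6k+5$, while there are at most $54k$ ports.

If some $C^*\in\cP$ is adjacent to no port, then $(\emptyset,\{C^*\})$ is a reducible pair at $x$. Otherwise, apply Lemma~\ref{lem:expansion} with parameter $q+1$ to the bipartite graph between the ports and $\cP$. Let each port in $X$ own $q$ of the $q+1$ petals chosen for it. As $X\ne\emptyset$, some petal of $Y$ has no owner, and again we have a reducible pair. By Lemmas~\ref{lem:trivial} and~\ref{lem:nontrivial}, deleting its spare edge preserves the answer.
\end{proof}

\begin{lemma}\label{lem:trim}
If $G$ has maximum degree at most $\Delta$, then one can in polynomial time either find a $k$-packing, or find an induced subgraph $G'$ with $\Oh(k\Delta)$ vertices and edges such that $(G',k)$ is equivalent to $(G,k)$.
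\end{lemma}
\begin{proof}
Compute a maximal packing. If it has at least $k$ paths, we are done. Otherwise its vertex set $Z$ has fewer than $6k$ vertices and meets every copy of $P_d$. Delete the components of $G-Z$ that have no neighbor in $Z$, and take a depth-first search forest of the rest of $G-Z$. Each path of the forest that starts at a root has order at most five, and each edge of $G-Z$ joins a vertex to one of its ancestors. Let $M$ consist of $N(Z)$ and all ancestors of its vertices. Then $|M|\le30k\Delta$.

For $v\in M$, let $A_v$ consist of $v$ and its ancestors. Let $U_v$ be the union of the subtrees rooted at those children of $v$ that are not in $M$. The sets $U_v$ partition the vertices outside $Z\cup M$, and $N(U_v)\subseteq A_v$. A copy of $P_d$ that meets $U_v$ also meets $Z$, and hence meets $A_v$. Consequently any packing uses at most $30$ vertices of $U_v$.

Call two sets $U,U'\subseteq U_v$ of size at most $30$ \emph{similar} if some isomorphism from $G[A_v\cup U]$ to $G[A_v\cup U']$ fixes every vertex of $A_v$. The number of similarity classes is bounded by a constant. By exhaustive search, choose one set from each class, and delete all vertices of $U_v$ that lie in no chosen set. If a packing uses exactly the set $U$ inside $U_v$, the isomorphism moves that part of the packing onto the chosen set similar to $U$. The answer is therefore preserved.

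After doing this for each $v\in M$ in turn, $|Z|+\Oh(|M|)$ vertices remain. At most $6k\Delta$ edges are incident with $Z$. Every other edge joins a vertex to one of its at most four ancestors.
\end{proof}

Apply Lemma~\ref{lem:degree} as long as $k\ge1$ and some vertex has degree at least $\Delta$, where $\Delta$ is computed from the current value of $k$. Each application deletes a vertex or an edge. If $k$ reaches $0$, output a trivial yes-instance. Otherwise finish with Lemma~\ref{lem:trim}. This proves the following theorem.

\begin{theorem}\label{thm:kernel}
For $d\in\{4,5,6\}$, \Pack{P_d} has a kernel with $\Oh(k^{5/2})$ vertices and edges that does not increase the parameter.
\end{theorem}

\section{Linked Matching}\label{sec:lm}

The lower bound passes through the following problem.

\smallskip
\noindent
\fbox{\parbox{0.97\textwidth}{
\LM\\
\textbf{Input:} A bipartite graph. One side is a set $W$ of \emph{links}. The other side is the disjoint union of a set $A$ of \emph{mates} and a set $H$ of \emph{heads}.\\
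\textbf{Task:} Decide whether $A$ can be partitioned into pairs so that each pair can be given a link adjacent to both of its members, and each head a link adjacent to it, with no link given out twice.
}}
\smallskip

We call the pairs together with the assignment of links a \emph{solution}. Links may remain unused, and they will not contribute to the parameter.

\begin{lemma}\label{lem:totree}
Let $T$ be a tree that is not a star. An instance of \LM{} with $|A|$ even can be transformed in polynomial time into an equivalent instance of \Pack{T} with $k=|A|/2+|H|$.
\end{lemma}
\begin{proof}
Let $T^\circ$ be the tree obtained by deleting the leaves of $T$. It has at least two vertices, because $T$ is not a star. Call the leaves of $T^\circ$ \emph{twigs}. Choose a twig $c$ that is adjacent to the smallest number $r\ge1$ of leaves of $T$, and let $b$ be its neighbor in $T^\circ$. Every twig has degree at least $r+1$ in $T$.

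We obtain $G$ from the given bipartite graph by attaching private trees as follows.
\begin{itemize}
\item Each link receives $r-1$ pendant vertices.
\item Each mate is identified with $b$ in a new copy of the tree obtained from $T$ by deleting $c$ and its $r$ leaves.
\item Each head is identified with $c$ in a new copy of the tree obtained from $T$ by deleting one leaf adjacent to $c$.
\end{itemize}
For $T=P_4$, links receive nothing, each mate receives one pendant vertex, and each head receives a pendant path on two vertices.

A solution yields a $k$-packing. For a pair $\{a,a'\}$ with link $w$, take the tree attached to $a$, let $w$ play the role of $c$, and use $a'$ and the pendant vertices of $w$ as the $r$ leaves. For a head, take its attached tree and use its link as the missing leaf.

For the converse, give weight $1/2$ to each mate, weight $1$ to each head, and weight $0$ to all other vertices. The total weight is $k$. We claim that every copy of $T$ has weight at least $1$.

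Every component of $G-(A\cup H)$ has fewer vertices than $T$. A copy of weight less than $1$ therefore contains exactly one mate $a$ and no head. It lies in the tree $F$ formed by the tree attached to $a$, the links adjacent to $a$, and their pendant vertices. In $F$ each link has degree $r$, and all its neighbors other than $a$ are leaves. The vertices of $T^\circ$ have degree at least two in $T$, so they are mapped to non-leaves of $F$. If one of them were mapped to a link, it would have at most one neighbor in $T^\circ$. It would then be a twig, and so have degree at least $r+1$, which is impossible. Apart from links, the only possible non-leaves of $F$ are the copies of the vertices of $T^\circ-c$. These are too few to accommodate $T^\circ$, which proves the claim.

In a $k$-packing, then, every copy has weight exactly $1$, and all mates and heads are covered. So each copy contains either one head and no mate, or two mates and no head. In the first case the copy contains a link adjacent to the head, since the tree attached to the head has only $|V(T)|-1$ vertices. In the second case, consider the path between the two mates in the copy. It cannot enter an attached tree, and links are pairwise nonadjacent, so its interior is a single link. The copies are disjoint, so all these links are distinct and we have a solution.
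\end{proof}

Next we show that a circuit can switch mates and heads on and off. For an instance $I$ and a set $K\subseteq A\cup H$, let $I[K]$ be the instance that keeps all links but only the mates and heads in $K$.

\begin{definition}[\textbf{Controller}]
A \emph{controller} for $I$ is a Boolean circuit with one output that indicates acceptance, and one output $z_p$ for each $p\in A\cup H$. On input $\xi$, we call $p$ \emph{active} if $z_p$ is true, and we write $K(\xi)$ for the set of active mates and heads. The \emph{size} of the controller is its total number of inputs, gates and outputs.
\end{definition}

\begin{lemma}\label{lem:control}
Given $I$ and a controller of size $\sigma$, one can construct in polynomial time an instance $I'$ with $\Oh(\sigma)$ mates and heads, and with an even number of mates, such that $I'$ has a solution if and only if $I[K(\xi)]$ has a solution for some accepted input $\xi$.
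\end{lemma}
\begin{proof}
Use the standard encoding of a circuit by a CNF formula $\varphi$ of length $\Oh(\sigma)$, with one variable for each input, gate and output. The satisfying assignments of $\varphi$ are exactly the accepting computations. We extend $I$ by the following gadgets.

\emph{Variables.} For a variable $z$ with $n_z$ occurrences in $\varphi$, take a cycle on $2(n_z+2)$ new mates, and replace each edge of the cycle by a new link adjacent to its two ends. Label these links alternately $z$ and $\neg z$. These mates get no other links. To \emph{attach} a head to a literal means to make it adjacent to a link with that label which is not yet adjacent to any head. The cycles are long enough for all attachments below.

\emph{Clauses.} For each clause, add a head and attach it to every literal of the clause.

\emph{Heads of $I$.} Attach each $h\in H$ to $\neg z_h$.

\emph{Mates of $I$.} For each $a\in A$, add two mates $a',a''$, a link $e_a$ adjacent to $a$ and $a'$, and a link $f_a$ adjacent to $a'$ and $a''$. Add one head that is adjacent to $e_a$ and attached to $\neg z_a$, and another that is adjacent to $f_a$ and attached to $z_a$.

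\emph{The pool.} The pool consists of all mates $a''$, together with one extra mate if this is needed to make the total number of mates even. For every two members of the pool, add a link adjacent to just these two.

Suppose that $I'$ has a solution. On each variable cycle the pairs form one of the two perfect matchings, so they use exactly the links with one of the two labels. Declare the literal with the other label true. A head can take a labelled link only if its label is true. The clause heads therefore show that $\varphi$ is satisfied, say with input $\xi$. An active head $h\in H$ cannot take its link labelled $\neg z_h$, so it takes a link of $I$.

Each mate $a'$ is paired through $e_a$ or through $f_a$. In the first case the head adjacent to $e_a$ must take its labelled link, so $a$ is inactive. In the second case the head adjacent to $f_a$ must take its labelled link, so $a$ is active. Hence $a$ is paired with $a'$ if and only if $a$ is inactive. It follows that the active mates of $I$ are paired with one another through links of $I$, and $I[K(\xi)]$ has a solution.

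Conversely, take an accepted input $\xi$ and a solution of $I[K(\xi)]$. Pair the mates of each variable cycle through the links whose label is false. Give each clause head, and each inactive head of $I$, its link with a true label. If $a\in A$ is inactive, pair $a$ with $a'$ through $e_a$, and give the two heads of its gadget $f_a$ and the link labelled $\neg z_a$. If $a$ is active, pair $a'$ with $a''$ through $f_a$, and give the two heads $e_a$ and the link labelled $z_a$. The mates that are still unpaired all lie in the pool. Their number is even, so they can be paired arbitrarily.
\end{proof}

We now build the memory. Let $m\ge2$ be a power of two. By Lemma~\ref{lem:behrend}, choose $m^2$ distinct positive integers $b_{j,i}\le N$, for $j,i\in[m]$, that contain no three-term arithmetic progression, where $m^2\le N\le m^{2+o(1)}$. An \emph{address} is a tuple $(p,g,j,i)\in[m^2]\times[m]^3$. There are $m^5$ addresses.

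\begin{definition}[\textbf{Memory bank}]\label{def:bank}
Let $f$ be a function from addresses to $\{0,1\}$. The \emph{bank} $I_f$ has a link $w_{g,j,i}$ for all $g,j,i\in[m]$, and the following mates and heads.
\begin{itemize}
\item For $p\in[m^2]$, a mate $x_p$ that is adjacent to $w_{g,j,i}$ if and only if $f(p,g,j,i)=1$.
\item For $g,j\in[m]$, a mate $y_{g,j}$ adjacent to $w_{g,j,i}$ for all $i\in[m]$.
\item For $g,i\in[m]$, a head $h_{g,i}$ adjacent to $w_{g,j,i}$ for all $j\in[m]$.
\item For $n\in[2N+m]$, two mates $u_n$ and $v_n$. Among these, $w_{g,j,i}$ is adjacent to exactly $u_{g+b_{j,i}}$ and $v_{g+2b_{j,i}}$.
\end{itemize}
For an address $\alpha=(p,g,j,i)$, let
\[
K_\alpha=\{x_p,\,y_{g,j}\}\ \cup\ \{h_{g,i'}: i'\ne i\}\ \cup\ \{u_{g+b_{j',i'}},\,v_{g+2b_{j',i'}}: j'\ne j,\ i'\in[m]\}.
\]
\end{definition}

A bank stores $m^5$ bits but has only $\Oh(N)$ mates and heads. The next lemma shows that activating $K_\alpha$ reads the bit at address $\alpha$.

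\begin{lemma}\label{lem:read}
The instance $I_f[K_\alpha]$ has a solution if and only if $f(\alpha)=1$.
\end{lemma}
\begin{proof}
Let $\alpha=(p,g,j,i)$, and suppose that $f(\alpha)=1$. Pair $x_p$ with $y_{g,j}$ through $w_{g,j,i}$. For $j'\ne j$ and $i'\in[m]$, pair $u_{g+b_{j',i'}}$ with $v_{g+2b_{j',i'}}$ through $w_{g,j',i'}$. For $i'\ne i$, give $w_{g,j,i'}$ to $h_{g,i'}$. This is a solution.

Conversely, consider any solution. The mate $y_{g,j}$ is paired through a link $w_{g,j,i^*}$ for some $i^*$. The neighbors $u_{g+b_{j,i^*}}$ and $v_{g+2b_{j,i^*}}$ of this link are not in $K_\alpha$, because the numbers $b_{j',i'}$ are distinct. The partner of $y_{g,j}$ is therefore $x_p$, and $f(p,g,j,i^*)=1$. It remains to show that $i^*=i$.

All other mates in $K_\alpha$ are of the form $u_n$ or $v_n$, and every link has exactly one neighbor of each form. So each remaining pair is $\{u_{g+\beta_1},v_{g+2\beta_2}\}$ for two of the chosen integers $\beta_1,\beta_2$. Let $w_{g',j',i'}$ be its link, and put $\beta=b_{j',i'}$. Then
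\[
g'+\beta=g+\beta_1\qquad\text{and}\qquad g'+2\beta=g+2\beta_2 .
\]
Subtracting the first equation from the second gives $\beta+\beta_1=2\beta_2$. Hence $\beta=\beta_1=\beta_2$ and $g'=g$. In other words, each mate $u_{g+b_{j',i'}}\in K_\alpha$ is paired through $w_{g,j',i'}$.

All links $w_{g,j',i'}$ with $j'\ne j$ are thus taken by pairs. For every $i'\ne i$, the only link left for the head $h_{g,i'}$ is $w_{g,j,i'}$. Since $w_{g,j,i^*}$ is taken by a pair, $i^*=i$.
\end{proof}

\begin{lemma}\label{lem:decode}
In time polynomial in $m$ one can construct a circuit of size $\Oh(N\log m)$ that maps an address $\alpha$, written in binary, to the indicator vector of $K_\alpha$.
\end{lemma}
\begin{proof}
Let the input be $(p,g,j,i)$. For each of the $3m^2$ vertices $x_{p'}$, $y_{g',j'}$ and $h_{g',i'}$, membership in $K_\alpha$ is decided by comparing parts of the input with constants. This takes $\Oh(\log m)$ gates per vertex.

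For the mates $u_n$, first compute a vector indexed by $[2N+m]$ whose entry at position $b_{j',i'}$ is $1$ exactly when $j'\ne j$, and whose other entries are $0$. This takes $\Oh(N\log m)$ gates. Then shift the vector by $g$ positions in $\log_2m$ stages, where stage $\tau$ shifts it by $2^\tau$ if bit $\tau$ of $g$ is set. Each stage takes $\Oh(N)$ gates. The mates $v_n$ are handled in the same way, starting from the positions $2b_{j',i'}$.
\end{proof}

\section{Obtaining the Lower Bound}\label{sec:lower}

\begin{lemma}\label{lem:compose}
Let $T$ be a tree that is not a star, and let $m\ge2$ be a power of two. Given $m^5$ graphs on the vertex set $[2s]$, one can construct in polynomial time an instance $(G,k)$ of \Pack{T} with $k\le\Oh(s^2)\cdot m^{2+o(1)}$ that is a yes-instance if and only if one of the graphs has a clique of size $s$.
\end{lemma}
\begin{proof}
Index the graphs by addresses, as $G_\alpha$. For every two-element set $e\subseteq[2s]$, define $f_e(\alpha)=1$ if $e$ is an edge of $G_\alpha$, and $f_e(\alpha)=0$ otherwise. Let $I$ be the disjoint union of the banks $I_{f_e}$.

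The controller takes as input an address $\alpha$ and the indicator vector of a set $D\subseteq[2s]$. It accepts if $|D|\ge s$. In the bank $I_{f_e}$ it activates $K_\alpha$ if $e\subseteq D$, and nothing otherwise. By Lemma~\ref{lem:decode}, such a controller of size $\Oh(s^2N\log m)$ can be constructed in polynomial time.

The banks are disjoint, and a bank with no active vertex has the empty solution. By Lemma~\ref{lem:read}, the active part of $I$ therefore has a solution exactly when $f_e(\alpha)=1$ for all $e\subseteq D$, that is, when $D$ is a clique of $G_\alpha$. Now apply Lemma~\ref{lem:control} and then Lemma~\ref{lem:totree}. The resulting parameter is $\Oh(s^2N\log m)$, and $N\log m\le m^{2+o(1)}$.
\end{proof}

\begin{theorem}\label{thm:lower}
Let $T$ be a tree that is not a star, and let $\eps>0$. Unless $\collapse$, \Pack{T} has no compression of size $\Oh(k^{5/2-\eps})$.
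\end{theorem}
\begin{proof}
Suppose that there is such a compression. We may assume that $\eps\le1$. For $s\ge2$, let $m$ be the smallest power of two with $m\ge s^{\lceil5/\eps\rceil}$, and let $t(s)=m^5$. This function is polynomially bounded.

Consider at most $t(s)$ instances of \textsc{Clique}, each of length at most $s$ and hence with at most $s$ vertices. We turn each of them into a graph on $[2s]$ in which a clique of size $s$ is sought. If the instance asks for a clique of size $\kappa\le s$, we add $s-\kappa$ universal vertices and then pad with isolated vertices. Malformed instances and those with $\kappa>s$ are replaced by edgeless graphs. We add further edgeless graphs until there are exactly $m^5$ graphs.

Apply Lemma~\ref{lem:compose} and compress the result. Since $s^5\le m^{\eps}$, the output has length
\[
\Oh\Bigl(\bigl(s^2m^{2+o(1)}\bigr)^{5/2-\eps}\Bigr)\le\Oh\bigl(s^5m^{5-2\eps+o(1)}\bigr)\le\Oh\bigl(m^{5-\eps+o(1)}\bigr)\le\Oh(t(s)).
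\]
By Lemma~\ref{lem:cwl}, \textsc{Clique} is in $\mathsf{coNP}/\mathsf{poly}$. As \textsc{Clique} is NP-complete, $\collapse$.
\end{proof}

A graph on $n$ vertices can be written with $\Oh(n^2)$ bits, and a parameter larger than $n$ can be replaced by $n+1$. So Theorem~\ref{thm:lower} also bounds the number of vertices in a kernel. Together with Theorem~\ref{thm:kernel} and the quadratic kernels for stars~\cite{PS06}, it gives the following.

\begin{corollary}
Assume that $\mathsf{coNP}\not\subseteq\mathsf{NP}/\mathsf{poly}$, and let $\eps>0$.
\begin{enumerate}
\item For $d\in\{4,5,6\}$, \Pack{P_d} has a kernel with $\Oh(k^{5/2})$ edges, but no compression to $\Oh(k^{5/2-\eps})$ bits.
\item For a tree $T$, \Pack{T} has a kernel with $\Oh(k^2)$ edges if and only if $T$ is a star.
\item If the tree $T$ is not a star, then \Pack{T} has no kernel with $\Oh(k^{5/4-\eps})$ vertices.
\end{enumerate}
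\end{corollary}

\end{document}
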